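\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,geometry,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\p}[1]{\left(#1\right)^{\langle p-1\rangle}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Bl}{B_p^{\mathrm{loc}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

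\title[The Sharp Non-Local Ground State Representation]{Sharp Constants in the Non-Local Quasi-Linear Ground State Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine both optimal constants in the ground state representation for non-local $p$-Schr\"odinger operators, for every $1<p<\infty$, on weighted graphs and in the Euclidean space. They are the same for real, complex and Hilbert space valued functions. One of them agrees with the constant of the local theory if and only if $p\geq p_*=1.049\ldots$, where $p_*$ solves an explicit equation. We also find the optimal constants for three further simplified energies, among them the remainder of Dyda and Kijaczko.
\\[3mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 39A12; Secondary 26D15; 31C45; 35R02.
\end{abstract}

\maketitle

\section{Introduction}

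A ground state representation compares the energy of a Schr\"odinger operator with a functional built from non-negative terms, the simplified energy. For linear operators the two are related by an identity, see \cite{KPP20} for graphs. For the local $p$-Laplacian with a potential, Pinchover, Tertikas and Tintarev \cite{PTT08} obtained a two-sided estimate.

The non-local quasi-linear theory starts with Frank and Seiringer \cite{FS08}, who proved a lower bound with a sharp constant for $p\geq2$. Lower bounds for $1<p<2$ can be found in \cite{AM16,DK24}. A two-sided representation for all $p>1$ and real valued functions is due to Fischer \cite[Theorem~3.1]{F23}. It underlies the criticality theory in \cite{F23} and the optimal Hardy weights in \cite{F24,FN26}.

Recently, \v{S}tampach and Waclawek \cite[Section~3]{SW26} extended the elementary estimates of \cite{F23} to complex numbers, with unspecified constants. Exact remainder formulas on the discrete half-line are given in \cite{YZ26}. To our knowledge, the optimal constants in Fischer's representation have not been found for any $p\neq2$. Expectations about them are formulated in \cite[Remark~3.4]{F23} and after \cite[Lemma~3.8]{F23}.

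Here, we determine both constants for all $p>1$, and we allow functions with values in a Hilbert space, see Theorem~\ref{thm:main}. For $p\geq2$, in the notation introduced below, the result is
\[
\frac12\min_{0\leq\tau\leq1}\frac{(1-\tau)^p-\tau^p+p\tau^{p-1}}{(1+\tau)^{p-2}}
\leq\frac{h(u\phi)-\ip{Hu}{u\abs{\phi}^p}}{h_u(\phi)}\leq2^{p-3}(p-1).
\]
Both bounds are optimal on every graph with at least one edge. The minimum on the left is the best constant in the corresponding pointwise inequality of the local theory. For $p<2$ the two bounds change roles, and the local constant remains the correct one down to the exponent $p_*=1.049\ldots$. Below $p_*$, the non-local constant is strictly larger, and we compute it as well.

Moreover, Theorem~\ref{thm:others} gives the optimal constants for three related simplified energies. It contains a sharp reversed Frank--Seiringer inequality for $1<p<2$ and the best constants in the basic equivalence of \cite[Lemma~3.8]{F23}. It also contains the best constant in the inequality of Dyda and Kijaczko, which was left open in \cite[Remark~11]{DK24}.

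Our starting point is that the contribution of an edge is a multiple of a second divided difference of $\abs{\cdot}^p$ at three collinear points. This is a geometric form of a substitution used in \cite{FS08,AM16,F23}. When two of the points coincide, one recovers the Taylor remainder of the local theory, whose complex version and integral representation are studied in \cite{CKLL24,HT25}.

Section~\ref{sec:setting} fixes the notation. In Section~\ref{sec:graphs}, we state and discuss the results on graphs. Their proof consists of a reduction to three real variables in Subsection~\ref{sec:triples}, the solution of the resulting extremal problem in Subsection~\ref{sec:extremal}, the sharp elementary inequalities in Subsection~\ref{sec:elementary}, and a summation in Subsection~\ref{sec:proof}. Section~\ref{sec:frac} treats operators on $\RR^d$.

\section{Setting the Scene}\label{sec:setting}

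\subsection{Graphs, Operators and Energy Functionals}
We use the notation of \cite{F23}. A \emph{graph} over a set $X$ is a symmetric function $b\colon X\times X\to[0,\infty)$ which vanishes on the diagonal and satisfies $\deg(x)=\sum_yb(x,y)<\infty$ for all $x$. Vertices with $b(x,y)>0$ are \emph{neighbours}. We fix $p\in(1,\infty)$, a measure $m\colon X\to(0,\infty)$ and a potential $c\colon X\to\RR$.

Let $\HH\neq\{0\}$ be a real Hilbert space with norm $\abs{\cdot}$. Complex spaces are included by taking the real part of the inner product. We identify $\RR$ with a one-dimensional subspace of $\HH$. We write $v^{\langle\beta\rangle}=\abs{v}^{\beta-1}v$ for $\beta>0$, with $0^{\langle\beta\rangle}=0$, and $\nabla_{x,y}\phi=\phi(x)-\phi(y)$.

For $V\subseteq X$, let $C_c(V,\HH)$ consist of the functions $X\to\HH$ with finite support in $V$. Let $F(V)$ consist of the functions $u\colon X\to\RR$ with $\sum_yb(x,y)\abs{\nabla_{x,y}u}^{p-1}<\infty$ for all $x\in V$. The \emph{Schr\"odinger operator} and its \emph{energy functional} are
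\begin{align*}
Hu(x)&=\frac1{m(x)}\Bigl(\sum_{y\in X}b(x,y)\p{\nabla_{x,y}u}+c(x)\p{u(x)}\Bigr),\qquad x\in V,\\
h(\phi)&=\frac12\sum_{x,y\in X}b(x,y)\abs{\nabla_{x,y}\phi}^p+\sum_{x\in X}c(x)\abs{\phi(x)}^p .
\end{align*}
For $0\leq u\in F(V)$ and $\phi\in C_c(V,\HH)$, the object of interest is the \emph{remainder}
\[
\rho_u(\phi):=h(u\phi)-\ip{Hu}{u\abs{\phi}^p},\qquad\text{where }\ \ip{Hu}{\psi}=\sum_{x\in V}Hu(x)\psi(x)m(x).
\]
The potential cancels in $\rho_u$. Symmetrising the absolutely convergent double sum in the bracket (Green's formula, \cite[Lemma~2.3]{F23}) gives
\begin{equation}\label{eq:Green}
\rho_u(\phi)=\frac12\sum_{x,y\in X}b(x,y)\Pi_{x,y},
\end{equation}
where
\[
\Pi_{x,y}:=\abs{\nabla_{x,y}(u\phi)}^p-\p{\nabla_{x,y}u}\nabla_{x,y}(u\abs{\phi}^p).
\]

\subsection{Divided Differences}
By $\psi[w_1,\dots,w_n]$ we denote the divided difference of a real function $\psi$, see \cite{dB05}. It is symmetric in the nodes and is extended to repeated nodes by continuity. Suppose that $\psi'$ is locally absolutely continuous, $w_1\leq w_2\leq w_3$ and $w_1<w_3$. Then $\psi[w_1,w_2,w_3]$ depends continuously on the nodes, and the formulas of Peano and of Hermite--Genocchi state that
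\begin{equation}\label{eq:HG}
\psi[w_1,w_2,w_3]=\frac12\int_\RR\psi''(w)\Lambda(w)\dd w
=\frac12\int_\Sigma\psi''\Bigl(\sum_{i=1}^3\lambda_iw_i\Bigr)\dd\lambda .
\end{equation}
Here, $\Lambda$ is the triangular probability density on $[w_1,w_3]$ with peak at $w_2$, and $\mathrm{d}\lambda$ is the uniform probability measure on $\Sigma=\{\lambda\in[0,1]^3:\lambda_1+\lambda_2+\lambda_3=1\}$. The outer terms in \eqref{eq:HG} also agree if all nodes coincide at a point near which $\psi$ is smooth.

\section{The Sharp Ground State Representation on Graphs}\label{sec:graphs}

\subsection{The Statement}
With the convention $0\cdot\infty=0$, the \emph{simplified energy} of \cite{F23} is
\begin{align*}
h_u(\phi):=\sum_{x,y\in X}&b(x,y)u(x)u(y)\abs{\nabla_{x,y}\phi}^2\\
&\cdot\Bigl(\bigl(u(x)u(y)\bigr)^{1/2}\abs{\nabla_{x,y}\phi}+\frac{\abs{\phi(x)}+\abs{\phi(y)}}2\abs{\nabla_{x,y}u}\Bigr)^{p-2}.
\end{align*}
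To define the constants, consider on $[0,1]$ the continuous functions
\[
a_p(\tau)=\frac{\tau^p-p\tau+p-1}{(1-\tau)^2}\Bigl(\frac2{1+\tau}\Bigr)^{p-2},\qquad
\gamma_p(\tau)=(1-\tau)^p-\tau^p+p\tau^{p-1},
\]
where $a_p(1)=p(p-1)/2$. Taking all extrema over $\tau\in[0,1]$, we set
\begin{align*}
A_p&=2^{p-2}(p-1),&\Bl&=\min\frac{\gamma_p(\tau)}{(1+\tau)^{p-2}},&C_p&=\min\gamma_p&&\text{if }p\geq2,\\
A_p&=\min a_p,&\Bl&=\max\frac{\gamma_p(\tau)}{(1+\tau)^{p-2}},&C_p&=\max\gamma_p&&\text{if }p<2.
\end{align*}
Let $p_*=1.049\ldots$ be the unique solution in $(1,3/2)$ of
\begin{equation}\label{eq:pstar}
12(p-1)\Bigl(\frac{3-2p}{2p-2}\Bigr)^{p-1}=8-7p .
\end{equation}
For $p\geq p_*$, we put $B_p=\Bl$. For $1<p<p_*$, we put
\begin{equation}\label{eq:Bsmall}
B_p=\max_{\theta>0}\frac{z^p\sinh\theta+z\sinh(p\theta)+\sinh((p-1)\theta)}{g^2(g+\cosh\theta)^{p-2}\sinh\theta},
\end{equation}
where $g=(z^2+2z\cosh\theta+1)^{1/2}$, and $z=z(\theta)$ is the unique positive solution of
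\begin{equation}\label{eq:curve}
p(g+\cosh\theta)+(p-2)z=\frac{p(2-p)\sinh\theta}{\coth\theta-(p-1)\coth((p-1)\theta)} .
\end{equation}
Isolating $g$ and squaring turns \eqref{eq:curve} into a quadratic equation for $z$. Thus \eqref{eq:Bsmall} is again the maximum of an explicit function of one variable. We verify in Subsection~\ref{sec:extremal} that $p_*$ and $B_p$ are well defined.

\begin{theorem}[Sharp ground state representation]\label{thm:main}
Let $V\subseteq X$, $0\leq u\in F(V)$ and $\phi\in C_c(V,\HH)$. Then,
\begin{align}
\tfrac12B_p\,h_u(\phi)&\leq h(u\phi)-\ip{Hu}{u\abs{\phi}^p}\leq\tfrac12A_p\,h_u(\phi)&&\text{if }p\geq2,\label{eq:main1}\\
\tfrac12A_p\,h_u(\phi)&\leq h(u\phi)-\ip{Hu}{u\abs{\phi}^p}\leq\tfrac12B_p\,h_u(\phi)&&\text{if }1<p<2.\label{eq:main2}
\end{align}
Whenever $V$ contains two neighbours, none of these constants can be improved, even if only bounded $u>0$ and real valued $\phi\geq0$ are admitted. Furthermore, $B_p>\Bl$ for $1<p<p_*$.
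\end{theorem}

We turn to three other simplified energies. Let $\phi_u(x,y)=\phi(y)$ if $u(x)\geq u(y)$, and $\phi_u(x,y)=\phi(x)$ otherwise. Set
\begin{align*}
h_{u,1}(\phi)&=\sum_{x,y}b(x,y)\bigl(u(x)u(y)\bigr)^{p/2}\abs{\nabla_{x,y}\phi}^p,\\
h_{u,3}(\phi)&=\sum_{x,y}b(x,y)u(x)u(y)\abs{\nabla_{x,y}\phi}^2\bigl(\abs{\nabla_{x,y}(u\phi)}+\abs{\phi_u(x,y)}\abs{\nabla_{x,y}u}\bigr)^{p-2},\\
h_{u,4}(\phi)&=\sum_{x,y}b(x,y)u(x)u(y)\max\{u(x),u(y)\}^{p-2}\bigl\lvert\nabla_{x,y}(\phi^{\langle p/2\rangle})\bigr\rvert^2 .
\end{align*}
They come from \cite{FS08}, \cite[Remark~3.9]{F23} and \cite{DK24}, respectively. The indices $1$ and $3$ are those of \cite{F23}. For $1<p<2$, let
\[
K_p=\min_{a\geq0}\frac{(p-1)a^p+pa^{p-1}+1}{(a^{p/2}+1)^2}.
\]
Since $p-1<p/2$, the quotient tends to $p-1$ from below as $a\to\infty$. Hence the minimum exists and $K_p<p-1$.

\begin{theorem}[Further simplified energies]\label{thm:others}
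Let $V$, $u$ and $\phi$ be as in Theorem~\ref{thm:main}. If $p\geq2$, then
\begin{gather}
\tfrac12C_p\,h_{u,1}(\phi)\leq\rho_u(\phi),\label{eq:h1}\\
2^{1-p}h_{u,3}(\phi)\leq\rho_u(\phi)\leq2^{1-p}A_p\,h_{u,3}(\phi).\label{eq:h3}
\end{gather}
If $1<p<2$, then these three inequalities are reversed, and
\begin{equation}\label{eq:h4}
\tfrac12K_p\,h_{u,4}(\phi)\leq\rho_u(\phi).
\end{equation}
Whenever $V$ contains two neighbours, all constants are optimal, already for bounded $u>0$ and real valued $\phi$.
\end{theorem}

For $p\geq2$, inequality \eqref{eq:h1} is the one of Frank and Seiringer \cite[Proposition~2.3]{FS08}. We include it because one argument covers all $p$.

\subsection{Some Remarks on the Main Result}

\begin{remark}[Comparison with the local case]
The representation in \cite{PTT08} rests on the comparison of
\[
\abs{v+w}^p-\abs v^p-p\abs v^{p-2}\ip vw_{\HH}\qquad\text{with}\qquad\abs w^2(\abs v+\abs w)^{p-2},
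\]
where $v=\phi\nabla u$ and $w=u\nabla\phi$. The infimum of their quotient for $p>2$, and its supremum for $p<2$, equal $\Bl$, see Remark~\ref{rem:local}. By Theorem~\ref{thm:main}, this constant carries over to graphs exactly when $p\geq p_*$.
\end{remark}

\begin{remark}[Discussion of the constants]
In \cite[Remark~3.4]{F23}, the best constants in the representation were expected to lie between $0$ and $1$. This fails for all $p\geq5/2$, where $A_p/2>1$.

The proof of \eqref{eq:h3} shows that the best constants in the equivalence
\[
\abs{a-t}^p-(1-t)^{p-1}(\abs a^p-t)\asymp t\abs{a-1}^2(\abs{a-t}+1-t)^{p-2},\qquad0\leq t\leq1,
\]
of \cite[Lemma~3.8]{F23} are $2^{2-p}$ and $2^{2-p}A_p$, for real as well as complex $a$. The first is attained at $a=0$, $t=1/2$, and the second is approached as $t\to0$. This confirms the locations expected in \cite{F23}. The bound $2$ expected there for the constants holds if and only if $p\leq3$.

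In \cite{DK24}, inequality \eqref{eq:h4} is obtained for real valued functions with $\max\{(p-1)/p,\,p(p-1)/2\}$ in place of $K_p$. For $p=3/2$, this is $0.375$, while $K_{3/2}\approx0.478$.
\end{remark}

\begin{remark}[Magnetic fields]
All inequalities are proved for each edge separately. Hence they remain true if $\phi(y)$ is replaced by $U_{x,y}\phi(y)$ in the summands of $h(u\phi)$ and of the simplified energies, with unitary operators $U_{x,y}=U_{y,x}^{-1}$ on $\HH$. The bracket $\ip{Hu}{u\abs\phi^p}$ stays as it is.
\end{remark}

\begin{example}[The exponents $3$ and $4$]
The root in Lemma~\ref{lem:diag} below is $2\cos(\pi/9)$ for $p=3$, and $5/3$ for $p=4$. The optimal inequalities are therefore
\[
\frac{3}{6+8\cos(\pi/9)}\,h_u\leq\rho_u\leq2h_u\quad(p=3),\qquad
\frac1{11}\,h_u\leq\rho_u\leq6h_u\quad(p=4).
\]
\end{example}

\subsection{Collinear Triples}\label{sec:triples}
For $p=2$, we have $\Pi_{x,y}=u(x)u(y)\abs{\nabla_{x,y}\phi}^2$ and $A_2=B_2=C_2=1$, so both theorems are clear. From now on, let $p\neq2$, and set
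\[
\alpha=p-1,\qquad q=p-2,\qquad\sigma=\sgn q,\qquad f(w)=\abs w^p\quad(w\in\RR).
\]
The function $w\mapsto\sigma w^q$ is strictly increasing on $(0,\infty)$. This lets us treat both ranges of $p$ at once.

We call $(\eta,\xi,\zeta)\in\HH^3$ \emph{admissible} if $\eta\neq\zeta$ and $\xi=(1-t)\zeta+t\eta$ for some $t\in[0,1]$. To such a triple we attach the numbers
\begin{gather*}
s=\abs\eta,\qquad r=\abs\xi,\qquad z=\abs\zeta,\\
\mu=\frac{r+s}2,\qquad g=\bigl(\abs{\zeta-\xi}\abs{\zeta-\eta}\bigr)^{1/2},\qquad D=g+\mu .
\end{gather*}
Parametrise the line through the triple as $\omega+we$, $w\in\RR$, with $\abs e=1$ and $\omega\perp e$. Let $J=J(\eta,\xi,\zeta)$ be the second divided difference of $\psi(w)=\abs{\omega+we}^p$ at the parameters of $\eta,\xi,\zeta$. Then $J$ is strictly positive and homogeneous of degree $q$, and $J=f[\eta,\xi,\zeta]$ for real triples. We have
\begin{equation}\label{eq:Jensen}
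\begin{aligned}
t(1-t)\abs{\zeta-\eta}^2J&=(1-t)z^p+ts^p-r^p,\\
t(1-t)\abs{\zeta-\eta}^2&=(1-t)z^2+ts^2-r^2 .
\end{aligned}
\end{equation}
If $0<t<1$ and $\kappa=t/(1-t)$, then $g^2=t\abs{\zeta-\eta}^2$ turns these identities into
\begin{equation}\label{eq:kappa}
g^2J=z^p-r^p+\kappa(s^p-r^p),\qquad g^2=z^2-r^2+\kappa(s^2-r^2).
\end{equation}

\begin{lemma}[Edge identity]\label{lem:edge}
Let $u(x)\geq u(y)>0$ and $\phi(x)\neq\phi(y)$. Then
\[
\eta=\phi(y)\nabla_{x,y}u,\qquad\xi=\phi(x)\nabla_{x,y}u,\qquad\zeta=\nabla_{x,y}(u\phi)
\]
form an admissible triple with $g^2=u(x)u(y)\abs{\nabla_{x,y}\phi}^2$, and $\Pi_{x,y}=g^2J$.
\end{lemma}
\begin{proof}
We have $\zeta-\xi=u(y)\nabla_{x,y}\phi$ and $\zeta-\eta=u(x)\nabla_{x,y}\phi$. This gives admissibility with $t=u(y)/u(x)$, and the value of $g$. If $t<1$, then by \eqref{eq:kappa},
\[
g^2J=z^p-(\nabla_{x,y}u)^p\,\frac{\abs{\phi(x)}^p-t\abs{\phi(y)}^p}{1-t}=\Pi_{x,y}.
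\]
If $t=1$, then $\eta=\xi=0$, $g=z$, $J=z^q$ and $\Pi_{x,y}=z^p$.
\end{proof}

\begin{lemma}[Two comparisons]\label{lem:compare}
Let $(\eta,\xi,\zeta)$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item If $s\leq v_1$, $r\leq v_2$ and $z\leq v_3$, then $\sigma J\leq\sigma f[v_1,v_2,v_3]$.
\item If the triple is real, then $\sigma J\geq\sigma(\abs{\zeta-\eta}/2)^q$, with equality for $(-1,0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad (a): Where $\ell=\abs{\omega+we}$ does not vanish, $\psi''(w)=p\ell^q(1+qw^2/\ell^2)$. Since $w^2\leq\ell^2$, we get $\sigma\psi''(w)\leq\sigma f''(\ell)$. Now use \eqref{eq:HG}, the monotonicity of $\sigma f''$ on $(0,\infty)$, and $\abs{\lambda_1\eta+\lambda_2\xi+\lambda_3\zeta}\leq\sum_i\lambda_iv_i$.

Ad (b): By homogeneity, let $\abs{\zeta-\eta}=2$. For $0<\lambda<1$, the set $\{\Lambda>\lambda\}$ is an interval of length $2(1-\lambda)$. Among intervals of a given length, the integral of $\sigma\abs w^q$ is smallest for the one centred at $0$. Integration over $\lambda$ and \eqref{eq:HG} yield $\sigma J\geq\sigma f[-1,0,1]=\sigma$.
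\end{proof}

For $\nu\in\{0,1\}$, consider the scale invariant quotient
\[
R_\nu(\eta,\xi,\zeta)=\frac J{(g+\nu\mu)^q}.
\]
It is defined on all admissible triples if $\nu=1$, and on those with $g>0$ if $\nu=0$.

\begin{lemma}[Reduction to real triples]\label{lem:reduction}
Let $\nu\in\{0,1\}$.
\begin{enumerate}[label=(\alph*)]
\item If $0\leq r\leq z<s$, then $\sigma R_\nu(-s,r,z)>\sigma R_\nu(-1,0,1)$, provided the left-hand side is defined.
\item The infimum of $\sigma R_\nu$ over all admissible triples with $g>0$ equals its infimum over the real triples $(-s,-r,z)$ with $0\leq r\leq s$, $z\geq0$ and $r+z>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work with $\sigma\log R_\nu=\sigma\log J-\abs q\log(g+\nu\mu)$.

Ad (a): Normalise $s+z=2$. Then $t=(z-r)/2<1/2$ and $g+\nu\mu=2\sqrt t+\nu(1-t)$. This is strictly increasing in $t\in[0,1]$, and at $t=1/2$ it is the value for $(-1,0,1)$. Lemma~\ref{lem:compare}(b) gives the claim.

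Ad (b): The norm takes each value at most twice on a line. Moving the three points slightly along their line, we may thus assume by continuity that $r,s,z$ are strictly positive and pairwise distinct. In particular, $0<t<1$. Put $\chi(w)=w^{p/2}$. Eliminating $\kappa$ from \eqref{eq:kappa} gives $J=j_0+j_1g^{-2}$, where
\begin{equation}\label{eq:j}
j_0=\chi[r^2,s^2],\qquad j_1=\chi[r^2,s^2,z^2](z^2-r^2)(z^2-s^2).
\end{equation}
Here $j_0>0$, and $\sigma j_1$ has the sign of $(z-r)(z-s)$ because $\sigma\chi''>0$. For fixed norms, $R_\nu$ is therefore a function of $g$ alone, and this function is unchanged if $r$ and $s$ are interchanged. By the triangle inequality,
\[
g^2\leq g_+^2:=(z+r)(z+s),
\]
and $g_+$ is the value of $g$ for the triple $(-\max\{r,s\},-\min\{r,s\},z)$.

\textbf{1. The case $(z-r)(z-s)>0$:} Then $\sigma\log R_\nu$ decreases on $[g,g_+]$, and we may pass to the triple belonging to $g_+$.

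\textbf{2. The case $(z-r)(z-s)<0$:} Convexity of the norm gives $r\leq\max\{s,z\}$, so $r<z<s$. By \eqref{eq:kappa}, every admissible triple with these norms satisfies
\[
\abs{\xi-\eta}^2=\frac{g^2}{\kappa(1+\kappa)}=\frac{z^2-r^2}\kappa+\frac{s^2-z^2}{1+\kappa}.
\]
The right-hand side is strictly decreasing in $\kappa$, while $g$ is increasing in $\kappa$. The largest possible value $r+s$ of $\abs{\xi-\eta}$ is taken by $(-s,r,z)$. Hence this triple has the smallest possible value $g_-$ of $g$, and $g\in[g_-,g_+]$. In the variable $v=\log g$,
\[
\sigma\log R_\nu=\sigma\log\bigl(j_0-\sigma\abs{j_1}e^{-2v}\bigr)-\abs q\log(e^v+\nu\mu).
\]
The argument of the first logarithm is monotone and is strictly positive at both ends of $[\log g_-,\log g_+]$. For either sign $\sigma$, both terms are concave on this interval. So the minimum is taken at an endpoint, that is, at $(-s,-r,z)$ or at $(-s,r,z)$. In the latter case, (a) lets us pass to $(-1,0,1)$.
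\end{proof}

\subsection{The Extremal Problem}\label{sec:extremal}
In this subsection, $J$, $g$ and $D$ refer to the triple $(-s,-r,z)$ with $0\leq r\leq s$, $z\geq0$ and $s+z>0$. Our aim is to minimise $\sigma S$, where
\[
S(r,s,z):=R_1(-s,-r,z)=JD^{-q}.
\]
We have $g^2=(z+r)(z+s)$, and for $r<s$,
\begin{equation}\label{eq:explicit}
g^2J=z^p+z\,\frac{s^p-r^p}{s-r}+rs\,\frac{s^\alpha-r^\alpha}{s-r}.
\end{equation}
The function $S$ is continuous on its domain. Extended symmetrically in $r$ and $s$, it is smooth on $(0,\infty)^3$.

For $0<r\leq s$, set
\[
\delta=\frac{s-r}2,\qquad I=f[r,r,s]+f[r,s,s],\qquad T=\frac2q\,f[r,r,s,s],\qquad M=\frac IT .
\]
Note that $T>0$, since $f'''/q>0$ on $(0,\infty)$. At $r=s=1$, we have $I=p\alpha$, $T=p\alpha/3$ and $M=3$. As $f$ is even, the recursion for divided differences gives
\[
(z+r)\partial_rJ=f[r,r,s]-J=\tfrac12(I-q\delta T)-J.
\]
Moreover, $(z+r)\partial_rD=(D+z-\delta)/2$. The same formulas hold for $s$, with $-\delta$ in place of $\delta$. Consequently,
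\begin{equation}\label{eq:gradient}
2(z+r)D^q\,\partial_rS=P-q\delta Q,\qquad2(z+s)D^q\,\partial_sS=P+q\delta Q,
\end{equation}
where
\[
P=I-\frac JD(pD+qz),\qquad Q=T-\frac JD .
\]

We first solve the problem on the diagonal $r=s$. For $z\geq0$, define
\[
n(z)=2z^\alpha(\alpha z+p)+2-p\alpha(z+1)^2,\qquad\Theta(z)=\frac{p\alpha(z+2)^{3-p}}{2(\alpha z+p)}.
\]

\begin{lemma}[The diagonal]\label{lem:diag}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The function $n$ has exactly one root $z_p>0$. On the diagonal, $\sigma S$ is minimal at $(1,1,z_p)$, and $S(1,1,z_p)=\Bl=\Theta(z_p)$.
\item Equation \eqref{eq:pstar} has exactly one solution $p_*\in(1,3/2)$. If $1<p<3/2$ and $z_0=(3-2p)/(2\alpha)$, then $z_0\leq z_p$ if and only if $p\geq p_*$. In that case, $\Theta(z_0)\leq\Bl$.
\item If $1<p<p_*$, then $\sup S>\Bl$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad (a): From \eqref{eq:explicit}, we get $f[-\tau,-\tau,1-\tau]=\gamma_p(\tau)$. Hence $S(\tau,\tau,1-\tau)=\gamma_p(\tau)(1+\tau)^{-q}$, and the minimum of $\sigma S$ on the diagonal is $\sigma\Bl$. Furthermore,
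\[
S(1,1,z)=\frac{z^p+pz+\alpha}{(z+1)^2(z+2)^q},\qquad
\partial_zS(1,1,z)=\frac{n(z)}{(z+1)^3(z+2)^{q+1}}.
\]
We have $n(0)=-q(p+1)$ and $n'(z)=2p\alpha(z+1)(z^q-1)$. Thus $\sigma n$ is strictly negative on $[0,1]$ and increases strictly to $+\infty$ on $[1,\infty)$. This gives the root and the location of the minimum. By homogeneity and symmetry, all partial derivatives of $S$ vanish at $(1,1,z_p)$. So $P=0$ there by \eqref{eq:gradient}. Since $D=z_p+2$ and $pD+qz_p=2(\alpha z_p+p)$, this means
\begin{equation}\label{eq:JD}
\frac JD=\frac{p\alpha}{2(\alpha z_p+p)}\qquad\text{at }(1,1,z_p),
\end{equation}
that is, $S(1,1,z_p)=\Theta(z_p)$.

Ad (b): Here $\sigma=-1$, so $z_0\leq z_p$ is equivalent to $n(z_0)\geq0$. Using $2(\alpha z_0+p)=3$ and $z_0+1=1/(2\alpha)$, we find
\[
4\alpha\,n(z_0)=12\alpha z_0^\alpha+7\alpha-1 .
\]
This vanishes exactly when \eqref{eq:pstar} holds. It tends to $-1$ as $\alpha\to0$ and is strictly positive for $1/7\leq\alpha<1/2$. On $(0,1/7]$ it is strictly increasing, because there
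\[
\frac{\mathrm d}{\mathrm d\alpha}\log(\alpha z_0^\alpha)=\frac1\alpha+\log z_0-\frac1{1-2\alpha}>0 .
\]
This proves the first two claims. The third follows since $\Theta'(z)$ has the sign of $(2-p)(\alpha z+p+1)>0$.

Ad (c): Let $r=1-\delta$, $s=1+\delta$ and $z=z_p$. By \eqref{eq:gradient},
\[
\frac{\mathrm d}{\mathrm d\delta}S(1-\delta,1+\delta,z_p)=\frac{\delta}{g^2D^q}\bigl(q(z_p+1)Q-P\bigr).
\]
At $\delta=0$, we have $P=0$. By (b), $2(\alpha z_p+p)<3$, so \eqref{eq:JD} gives $Q<0$ at $\delta=0$. As $q<0$, the derivative is strictly positive for small $\delta>0$.
\end{proof}

\begin{remark}\label{rem:local}
The quotient of the local theory is $R_1(v,v,v+w)$. For $\eta=\xi\neq0$, the formula $J=j_0+j_1g^{-2}$ with \eqref{eq:j} persists by continuity, and $\sigma j_1\geq0$. As in Case~1 of Lemma~\ref{lem:reduction}, it follows that $\sigma R_1\geq\sigma S(r,r,z)$. For $\eta=\xi=0$, this is an equality. So the extremal value of the local quotient is indeed $\Bl$.
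\end{remark}

Off the diagonal, we normalise $r=e^{-\theta}$ and $s=e^\theta$, so that $\mu=\cosh\theta$. Then
\begin{equation}\label{eq:IT}
I=p\,\frac{\sinh(\alpha\theta)}{\sinh\theta},\qquad
qT=\frac{\alpha\cosh(\alpha\theta)\sinh\theta-\sinh(\alpha\theta)\cosh\theta}{\sinh^3\theta}.
\end{equation}
In particular, $M$ is the right-hand side of \eqref{eq:curve}. The functions $I$, $T$ and $M$ are even and real analytic in $\theta$. We may therefore regard them as smooth functions of $\mu\in[1,\infty)$.

\begin{lemma}\label{lem:Riccati}
Let $rs=1$ and $N=M+q(\mu+1)$.
\begin{enumerate}[label=(\alph*)]
\item For all $\mu\geq1$, we have $\sgn\bigl(M-p(\mu+1)\bigr)=\sgn(3-2p)$.
\item If $1<p<3/2$, then $N>0$ and $TN^{3-p}\leq\frac13p\alpha(2p-1)^{3-p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Primes denote derivatives with respect to $\mu$. From \eqref{eq:IT} and $\alpha^2-1=pq$, we obtain
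\[
I'=pqT,\qquad(\mu^2-1)T'=I-3\mu T .
\]
Since $M(1)=3$, the function $W=(3\mu-M)/(\mu-1)$ is smooth on $[1,\infty)$, and
\begin{equation}\label{eq:ODE}
\frac{T'}T=-\frac W{\mu+1},\qquad M'=pq+\frac{MW}{\mu+1}.
\end{equation}

Ad (a): Let $p\neq3/2$. The function $M-p(\mu+1)$ equals $3-2p$ at $\mu=1$. At a root $\mu>1$, its derivative is $p(3-2p)/(\mu-1)$ by \eqref{eq:ODE}. This sign is impossible at a first root, so there is none. The case $p=3/2$ follows by continuity in $p$.

Ad (b): By (a), $N>2\alpha(\mu+1)>0$. Put $k=3-pq=(3-p)(p+1)$, and note that $p<3/2$ means $k>15/4$. By \eqref{eq:ODE},
\begin{equation}\label{eq:W1}
(\mu-1)W'=3-M'-W=k-\frac{MW}{\mu+1}-W .
\end{equation}
Inserting $M=3\mu-(\mu-1)W$ leads to the Riccati equation
\begin{equation}\label{eq:W2}
(\mu^2-1)W'=(\mu-1)(W^2-4W+k)+2k-5W .
\end{equation}
Its derivative is
\begin{equation}\label{eq:W3}
(\mu^2-1)W''+\bigl(2\mu+5-(\mu-1)(2W-4)\bigr)W'=W^2-4W+k .
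\end{equation}
At $\mu=1$, these equations give $W(1)=2k/5$ and $7W'(1)=k(4k-15)/25>0$.

Suppose that $W'$ has a first root $\mu_1>1$. Then $W(\mu_1)>W(1)$ and $W''(\mu_1)\leq0$. But \eqref{eq:W3} and \eqref{eq:W2} yield
\[
(\mu_1^2-1)W''(\mu_1)=\frac{5\bigl(W(\mu_1)-W(1)\bigr)}{\mu_1-1}>0 ,
\]
a contradiction. Hence $W'>0$ on $[1,\infty)$. Finally, by \eqref{eq:ODE} and \eqref{eq:W1},
\[
\frac{(TN^{1-q})'}{TN^{-q}}=(1-q)N'-\frac{WN}{\mu+1}=q\Bigl(k-\frac{MW}{\mu+1}-W\Bigr)=q(\mu-1)W'\leq0 .
\]
As $1-q=3-p$, $T(1)=p\alpha/3$ and $N(1)=2p-1$, the claim follows.
\end{proof}

The left-hand side of \eqref{eq:curve} is $pD+qz$. It equals $p(\mu+1)$ at $z=0$, and its derivative in $z$ is $p(z+\mu)/g+q\geq2\alpha$. By Lemma~\ref{lem:Riccati}(a), equation \eqref{eq:curve} thus has exactly one solution $z>0$ if $p<3/2$, and none if $p\geq3/2$.

\begin{proposition}\label{prop:B}
The minimum of $\sigma S$ equals $\sigma B_p$, and it is attained at a point with $r,s,z>0$. If $p<p_*$, then the maximum in \eqref{eq:Bsmall} exists and exceeds $\Bl$.
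\end{proposition}
\begin{proof}
By scale invariance and continuity, $\sigma S$ attains its minimum on the compact set $\{0\leq r\leq s,\ z\geq0,\ s+z=1\}$. In the first two steps, we examine a minimiser with $r<s$.

\textbf{1. The boundary:} The case $r=0$, $z<s$ is ruled out by Lemma~\ref{lem:reduction}(a). If $r=0$ and $z\geq s$, then \eqref{eq:explicit} gives
\[
\sigma\partial_rJ=\sigma\,\frac{s^q-z^q}{s+z}\leq0 .
\]
Since $\partial_rD>0$, we get $\sigma\partial_rS<0$, which contradicts minimality. If $r>0$ and $z=0$, then \eqref{eq:explicit} gives
\[
\sigma\partial_zJ=-\sigma\,\frac{s^q-r^q}{s-r}<0 ,
\]
and $\partial_zD>0$ leads to the same contradiction. So $0<r<s$ and $z>0$.

\textbf{2. The interior:} Rescale so that $rs=1$. Since $\delta>0$, \eqref{eq:gradient} implies $P=Q=0$. Therefore,
\[
pD+qz=M,\qquad S=TD^{3-p}.
\]
The first identity is \eqref{eq:curve}, and so $p<3/2$. Because $\mu>1$, we have $g>z+1$, that is, $z<D-\mu-1$. As $q<0$, it follows that $M>pD+q(D-\mu-1)$, or equivalently $2\alpha D<N$. Lemma~\ref{lem:Riccati}(b) now gives
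\begin{equation}\label{eq:critvalue}
S<\frac{p\alpha}3\Bigl(\frac{2p-1}{2\alpha}\Bigr)^{3-p}=\Theta(z_0).
\end{equation}

\textbf{3. Conclusion:} If $p\geq3/2$, then by Step~2 every minimiser lies on the diagonal. If $p_*\leq p<3/2$, then we are maximising $S$. A maximiser with $r<s$ would satisfy $S<\Bl$ by \eqref{eq:critvalue} and Lemma~\ref{lem:diag}(b), which is absurd. So for all $p\geq p_*$, the assertion follows from Lemma~\ref{lem:diag}(a).

If $p<p_*$, then $\max S>\Bl$ by Lemma~\ref{lem:diag}(c). Every maximiser therefore has $r<s$, and by Steps~1 and~2 it is a multiple of $(e^{-\theta},e^\theta,z(\theta))$ for some $\theta>0$. By \eqref{eq:explicit}, the quotient in \eqref{eq:Bsmall} is $S(e^{-\theta},e^\theta,z(\theta))$. Hence $\max S=B_p$.
\end{proof}

\subsection{Sharp Elementary Inequalities}\label{sec:elementary}
We can now collect the pointwise estimates behind both theorems.

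\begin{lemma}[Fundamental inequalities]\label{lem:fund}
Every admissible triple with $g>0$ satisfies
\begin{gather}
\sigma B_pD^q\leq\sigma J\leq\sigma A_pD^q,\label{eq:F1}\\
\sigma C_pg^q\leq\sigma J,\label{eq:F2}\\
\sigma\Bigl(\frac{s+z}2\Bigr)^q\leq\sigma J\leq\sigma A_p\Bigl(\frac{s+z}2\Bigr)^q.\label{eq:F3}
\end{gather}
Each of the five inequalities has the optimal constant for real triples $\eta<\xi<\zeta$. In \eqref{eq:F1}, this remains so under the restriction $\eta\xi>0$.
\end{lemma}
\begin{proof}
\textbf{1. The right-hand inequalities:} We claim that $\max\sigma a_p=\sigma A_p$. For $p<2$, this is the definition. Let $p>2$ and $\epsilon=(1-\tau)/(1+\tau)$. Since $f[\tau,1,1]=a_p(\tau)((1+\tau)/2)^q$, formula \eqref{eq:HG} gives
\[
a_p(\tau)=f[1-\epsilon,1+\epsilon,1+\epsilon]=\frac{p\alpha}4\int_{-1}^1(1+w)(1+\epsilon w)^q\dd w .
\]
The derivative with respect to $\epsilon\in(0,1)$ is
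\[
\frac{p\alpha q}4\int_0^1w\bigl((1+w)(1+\epsilon w)^{q-1}-(1-w)(1-\epsilon w)^{q-1}\bigr)\dd w .
\]
The difference in the integrand is at least $(1+\epsilon w)^q-(1-\epsilon w)^q\geq0$. So $\max a_p=a_p(0)=A_p$, as claimed. By homogeneity, we obtain for all $p\neq2$ that
\begin{equation}\label{eq:vw}
\sigma f[v,w,w]\leq\sigma A_p\Bigl(\frac{v+w}2\Bigr)^q,\qquad0\leq v\leq w,\quad w>0 .
\end{equation}

We have $z\leq r+\abs{\zeta-\xi}\leq r+g$. Hence Lemma~\ref{lem:compare}(a) gives $\sigma J\leq\sigma f[v,w,w]$ with $v=\min\{r,s\}+g$ and $w=\max\{r,s\}+g$. Since $(v+w)/2=D$, the right-hand inequality in \eqref{eq:F1} follows from \eqref{eq:vw}. Because $r\leq\max\{s,z\}$, we may also take $v=\min\{s,z\}$ and $w=\max\{s,z\}$, which gives the one in \eqref{eq:F3}. For the triples $(\tau,1,\zeta)$ with $0<\tau<1$, both $J/D^q$ and $J/((s+z)/2)^q$ tend to $a_p(\tau)$ as $\zeta\downarrow1$. This proves optimality.

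\textbf{2. The left-hand inequality in \eqref{eq:F1}:} This follows from Lemma~\ref{lem:reduction}(b) and Proposition~\ref{prop:B}. The minimiser has $r>0$, so it is a limit of real triples with $\eta<\xi<0<\zeta$.

\textbf{3. The inequality \eqref{eq:F2}:} By Lemma~\ref{lem:reduction}(b), it suffices to consider $(-s,-r,z)$, and we may normalise $g=1$. Then $z+r\leq1\leq z+s$. So $\tau=1-z$ lies in $[0,1]$ and satisfies $r\leq\tau\leq s$. Let $\Lambda$ and $\tilde\Lambda$ be the triangular densities of $(-s,-r,z)$ and $(-\tau,-\tau,z)$. We have $\Lambda(w)=2(z-w)$ on $[-r,z]$ and $\tilde\Lambda(w)=2(z-w)$ on $[-\tau,z]$. Therefore $\Lambda-\tilde\Lambda$ is non-negative to the left of $-\tau$, non-positive on $(-\tau,-r)$, and zero to the right of $-r$. Its integral vanishes, and $\sigma f''$ decreases on $(-\infty,0)$. Thus \eqref{eq:HG} yields
\[
\sigma J\geq\sigma f[-\tau,-\tau,1-\tau]=\sigma\gamma_p(\tau)\geq\sigma C_p .
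\]
Optimality follows by approximating $(-\tau,-\tau,1-\tau)$ for an extremal $\tau$.

\textbf{4. The left-hand inequality in \eqref{eq:F3}:} By continuity, let $0<t<1$. Put $j=((s+z)/2)^q$. In view of \eqref{eq:Jensen}, we need to show
\[
\sigma\Bigl((1-t)z^p+ts^p-r^p-j\bigl((1-t)z^2+ts^2-r^2\bigr)\Bigr)\geq0 .
\]
For fixed $s,z,t$, the left-hand side is concave in $r^2$. So it suffices to check the endpoints of the range $\abs{(1-t)z-ts}\leq r\leq(1-t)z+ts$. The lower endpoint belongs to the real triple $(-s,(1-t)z-ts,z)$, and Lemma~\ref{lem:compare}(b) applies. At the upper endpoint, the expression vanishes if $s=z$. Otherwise this endpoint belongs to the real triple $(s,r,z)$, and the two parts of Lemma~\ref{lem:compare} give
\[
\sigma f[s,r,z]\geq\sigma J(-\min\{s,z\},r,\max\{s,z\})\geq\sigma j .
\]
Equality holds for $(-1,0,1)$.
\end{proof}

For \eqref{eq:h4}, we use the following result of Dyda and Kijaczko \cite[Proposition~9]{DK24}: if $1<p<2$, $a\geq0$ and $0\leq t\leq1$, then
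\begin{equation}\label{eq:DK}
\abs{a-t}^p-(1-t)^{p-1}(a^p-t)\geq(p-1)\,t\,(a^{p/2}-1)^2 .
\end{equation}
The passage from real numbers to vectors in the next proof is the concavity argument of \cite[Section~3]{SW26}.

\begin{lemma}\label{lem:DK}
Let $1<p<2$, $v,w\in\HH$ and $0\leq t\leq1$. Then,
\[
\abs{v-tw}^p-(1-t)^{p-1}(\abs v^p-t\abs w^p)\geq K_p\,t\,\bigl\lvert v^{\langle p/2\rangle}-w^{\langle p/2\rangle}\bigr\rvert^2,
\]
and $K_p$ is optimal for real $v,w$.
\end{lemma}
\begin{proof}
By continuity and homogeneity, let $t>0$, $\abs w=1$ and $\abs v=a>0$. As functions of $\ip vw_\HH\in[-a,a]$, the left-hand side is concave and the right-hand side is affine. So we may assume $v=\pm aw$. The plus sign is covered by \eqref{eq:DK}, since $K_p<\alpha$.

Let $v=-aw$, and put $\beta=1-p/2\in(0,1/2)$, so that $\alpha=1-2\beta$. The binomial series gives $(1-t)^\alpha\leq1-\alpha t-\alpha\beta t^2$. Hence,
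\begin{align*}
\frac{(a+t)^p-(1-t)^\alpha(a^p-t)}t&\geq p\int_0^1(a+\lambda t)^\alpha\dd\lambda+\alpha(1+\beta t)a^p+(1-t)^\alpha\\
&=:\Psi(t).
\end{align*}
As $t\to0$, both sides tend to $\Psi(0)=\alpha a^p+pa^\alpha+1$. This shows that $K_p$ cannot be increased. The function $\Psi$ is concave on $[0,1]$, and $\Psi(0)\geq K_p(a^{p/2}+1)^2$ by definition. It therefore suffices to prove that
\[
G(a):=\Psi(1)-\alpha(a^{p/2}+1)^2=(a+1)^p-(2\beta-\alpha\beta)a^p-\alpha(a^{p/2}+1)^2\geq0 .
\]

Firstly, let $a\leq1$. Concavity of the power $p/2$ gives $(a+1)^p\geq4^{-\beta}(a^{p/2}+1)^2$. Moreover, $4^{-\beta}-\alpha\geq\beta(2-\log4)\geq\beta/2$ and $(a^{p/2}+1)^2\geq4a^p$. Thus $G(a)\geq\alpha\beta a^p\geq0$.

Secondly, let $a\geq1$. Jensen's inequality gives $(a+1)^\alpha-a^\alpha\geq\alpha(a+1/2)^{-2\beta}$, and so
\[
\frac{a^\beta G'(a)}{p\alpha}\geq\Bigl(a+1+\frac1{4a}\Bigr)^{-\beta}-1+\beta a^{1-\beta}\geq\beta\Bigl(\sqrt a-\log\bigl(a+\tfrac54\bigr)\Bigr).
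\]
The last term is strictly positive, because $e^{\sqrt a}-a$ is increasing and $e-1>5/4$. Hence $G(a)\geq G(1)\geq0$.
\end{proof}

\subsection{Proof of the Representation Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:others}]
By \eqref{eq:Green}, it suffices to compare $\Pi_{x,y}$ with the factor of $b(x,y)$ in each simplified energy. All these terms are symmetric in $x$ and $y$, and they vanish if $u(x)u(y)=0$ or $\phi(x)=\phi(y)$. So we may assume that we are in the situation of Lemma~\ref{lem:edge}. Then $\Pi_{x,y}=g^2J$, and the terms of $h_u$, $h_{u,1}$ and $h_{u,3}$ are
\[
g^2D^q,\qquad g^p\qquad\text{and}\qquad g^2(s+z)^q .
\]
Multiplying the inequalities of Lemma~\ref{lem:fund} by $b(x,y)g^2/2$ and summing gives \eqref{eq:main1}--\eqref{eq:h3}, as well as the reversed inequalities for $p<2$. For \eqref{eq:h4}, apply Lemma~\ref{lem:DK} with $v=\phi(x)$, $w=\phi(y)$ and $t=u(y)/u(x)$, and multiply by $u(x)^p$. The inequality $B_p>\Bl$ for $p<p_*$ is part of Proposition~\ref{prop:B}.

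We turn to optimality. Let $x,y\in V$ be neighbours. Every real triple $\eta<\xi<\zeta$ arises in Lemma~\ref{lem:edge}, namely from
\begin{equation}\label{eq:data}
u(x)=\zeta-\eta,\quad u(y)=\zeta-\xi,\quad\phi(x)=\frac\xi{\xi-\eta},\quad\phi(y)=\frac\eta{\xi-\eta}.
\end{equation}
For \eqref{eq:h4}, take instead $u(x)=1$, $u(y)=t>0$, $\phi(x)=v$ and $\phi(y)=w$. On $X\setminus\{x,y\}$, set $\phi=0$ and $u=\epsilon>0$. Then $u$ is bounded, and hence belongs to $F(V)$.

The other edges which contribute have total weight at most $\deg(x)+\deg(y)$, and their terms tend to $0$ uniformly as $\epsilon\to0$. Therefore $\rho_u(\phi)/h_u(\phi)\to J/(2D^q)$. In the same way, the other quotients converge to those of the single edge. If $\eta\xi>0$, then $\phi$ or $-\phi$ is non-negative. The optimality statements in Lemmas~\ref{lem:fund} and~\ref{lem:DK} complete the proof.
\end{proof}

\section{The Sharp Representation in the Euclidean Space}\label{sec:frac}

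Since our estimates are pointwise, they also apply to the non-local operators of \cite{FS08} and \cite[Section~4]{F23}. We omit the potential, which cancels in the remainder. Let $b\geq0$ be symmetric and measurable on $\RR^d\times\RR^d$. Let $u\colon\RR^d\to[0,\infty)$ and $\phi\colon\RR^d\to\HH$ be strongly measurable. We define $E$, $E_u$ and $E_{u,i}$ like $h$ (with $c=0$), $h_u$ and $h_{u,i}$, with integrals over $\RR^d\times\RR^d$ in place of the sums. Principal values are handled by a regularisation of the kernel, as in \cite{FS08}.

\begin{ass}\label{ass}
The energy $E(u\phi)$ is finite. There are symmetric measurable kernels $0\leq b_\epsilon\leq b$, with $b_\epsilon\to b$ almost everywhere as $\epsilon\to0$, such that the integrals in
\[
\ip{Hu}{u\abs\phi^p}:=\lim_{\epsilon\to0}\frac12\iint b_\epsilon(x,y)\p{\nabla_{x,y}u}\nabla_{x,y}(u\abs\phi^p)\dd x\dd y
\]
converge absolutely and the limit exists in $\RR$.
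\end{ass}

\begin{theorem}[Sharp ground state representation on $\RR^d$]\label{thm:frac}
Under Assumption~\ref{ass}, all inequalities of Theorems~\ref{thm:main} and~\ref{thm:others} hold with $E$, $E_u$, $E_{u,i}$ in place of $h$, $h_u$, $h_{u,i}$. In particular, $E_u(\phi)<\infty$. For each kernel $b(x,y)=\abs{x-y}^{-d-ps}$ with $0<s<1$, all constants are optimal, already for smooth bounded $u>0$ and real valued $\phi\in C_c^\infty(\RR^d)$.
\end{theorem}
\begin{proof}
Integrate the pointwise inequalities of Subsection~\ref{sec:proof} against $b_\epsilon$. For every measurable $G\geq0$, Fatou's lemma and $b_\epsilon\leq b$ give $\iint b_\epsilon G\to\iint bG$ in $[0,\infty]$. Letting $\epsilon\to0$ proves the inequalities.

Now let $b(x,y)=\abs{x-y}^{-d-ps}$. Fix values $u_1,u_2>0$ and $\phi_1\neq\phi_2$ for a single edge, as in Subsection~\ref{sec:proof}. Choose open balls $U_1,U_2$ with disjoint closures, and $\phi\in C_c^\infty(\RR^d)$ with $\phi=\phi_i$ on $U_i$. Set
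\[
u=\delta+u_1\psi_1+u_2\psi_2,\qquad0<\delta\leq1,\quad\psi_i\in C_c^\infty(U_i),\quad0\leq\psi_i\leq1 .
\]
In each integral under consideration, the factor of $b$ vanishes unless $x$ or $y$ lies in the support of $\phi$. It is bounded in modulus by a multiple of $\min\{1,\abs{x-y}^p\}$, uniformly in $\delta$, and it depends continuously on the values of $u$. Hence Assumption~\ref{ass} holds with $b_\epsilon=b$, and dominated convergence lets us pass to $\delta=0$.

For $\delta=0$, the term $\Pi_{x,y}$ and the terms of the simplified energies vanish outside $(U_1\times U_2)\cup(U_2\times U_1)$, since there $u(x)u(y)=0$ or $\phi(x)=\phi(y)$. Letting $\psi_i\to1_{U_i}$ pointwise, each quotient of the remainder and a simplified energy converges to that of the single edge. Optimality follows from Lemmas~\ref{lem:fund} and~\ref{lem:DK}.
\end{proof}

\begin{thebibliography}{CKLL24}
\small

\bibitem[AM16]{AM16} B.~Abdellaoui and F.~Mahmoudi, \emph{An improved Hardy inequality for a nonlocal operator}, Discrete Contin. Dyn. Syst. 36 (2016), 1143--1157.

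\bibitem[CKLL24]{CKLL24} C.~Cazacu, D.~Krej\v{c}i\v{r}\'{\i}k, N.~Lam and A.~Laptev, \emph{Hardy inequalities for magnetic $p$-Laplacians}, Nonlinearity 37 (2024). arXiv:2201.02482.

\bibitem[dB05]{dB05} C.~de~Boor, \emph{Divided differences}, Surv. Approx. Theory 1 (2005), 46--69.

\bibitem[DK24]{DK24} B.~Dyda and M.~Kijaczko, \emph{Sharp fractional Hardy inequalities with a remainder for $1<p<2$}, J. Funct. Anal. 286 (2024). Numbering as in arXiv:2301.11263.

\bibitem[Fis23]{F23} F.~Fischer, \emph{A non-local quasi-linear ground state representation and criticality theory}, Calc. Var. Partial Differential Equations 62 (2023). Numbering as in arXiv:2204.05391.

\bibitem[Fis24]{F24} F.~Fischer, \emph{On the optimality and decay of $p$-Hardy weights on graphs}, Calc. Var. Partial Differential Equations 63 (2024). arXiv:2212.07728.

\bibitem[FN26]{FN26} F.~Fischer and M.~Nietschmann, \emph{Optimal Hardy inequalities for fractional $p$-Laplacians on the integers}, arXiv:2609.37336.

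\bibitem[FS08]{FS08} R.~L.~Frank and R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem[HT25]{HT25} Y.~C.~Huang and X.~Tong, \emph{On $L^p$-Hardy inequalities for magnetic $p$-Laplacians}, arXiv:2508.09483.

\bibitem[KPP20]{KPP20} M.~Keller, Y.~Pinchover and F.~Pogorzelski, \emph{Criticality theory for Schr\"odinger operators on graphs}, J. Spectr. Theory 10 (2020), 73--114.

\bibitem[PTT08]{PTT08} Y.~Pinchover, A.~Tertikas and K.~Tintarev, \emph{A Liouville-type theorem for the $p$-Laplacian with potential term}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 357--368.

\bibitem[\v{S}W26]{SW26} F.~\v{S}tampach and J.~Waclawek, \emph{Optimal discrete $p$-Hardy--Rellich--Birman inequalities}, arXiv:2605.25238.

\bibitem[YZ26]{YZ26} N.~Yessirkegenov and A.~Zhangirbayev, \emph{Sharp forms and quantitative stability for general weighted discrete $p$-Hardy inequalities}, arXiv:2604.02229.

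\end{thebibliography}
\end{document}
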